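# The sharp condition for pathwise well-posedness of the 1-d stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multiplicative stochastic heat equation on the circle, with a spatially homogeneous Gaussian noise of temporal Hurst index $\beta\in(\frac14,1)$. We give a necessary and sufficient condition on the spatial spectrum for pathwise global well-posedness, and we determine exactly when renormalisation is needed. For white-in-time noise the condition is $\sum_n|\phi_n|^4\langle n\rangle^{-2}<\infty$. No regularity of the spectrum is assumed, and the endpoint is included. The construction uses only one-parameter rough paths.

## 1. Introduction

### 1.1 Earlier results

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ we study
$$\partial_tu=\partial_x^2u+u\,\xi,\qquad \xi=\phi\,\partial_tW^\beta. \tag{1}$$
Here $W^\beta$ is a cylindrical fractional Wiener process on $L^2(\mathbb T)$, and $\phi$ is a Fourier multiplier with polynomially bounded symbol $\phi_n=\overline{\phi_{-n}}$. The mass term in [SLO] only multiplies $u$ by $e^{-t}$, so we omit it. The choice $\phi=\langle\partial_x\rangle^{-\nu}$ corresponds to the spatial Hurst index $H=\nu+\frac12$.

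* **Rough paths.** Improving on Gubinelli and Tindel [GT], Shao, Li and Oh [SLO] proved pathwise global well-posedness in $H^\alpha$, for some small $\alpha>0$, when $\phi\in \mathrm{HS}(L^2;H^\sigma)$. They require $\sigma>1-2\beta$ if $\beta>\frac12$, and $\sigma>-\frac12$ if $\beta=\frac12$. They argue that one-parameter rough paths cannot reach space-time white noise.
* **Renormalised solutions.** Hairer and Pardoux [HP] treated space-time white noise. Explicit constructions for fractional noise on the line cover $2\beta+H>\frac53$ [D1, CDOT] and reach down to $2\beta+H>\frac32$ [D2, D3]. The general BPHZ theorems [CH, HS] reach parabolic noise regularity $-\frac74+\varepsilon$. They assume power-type bounds on the covariance, or a spectral gap inequality in a Sobolev norm, with a strict inequality on the exponent.
* **Itô and Skorohod solutions.** For $\beta=\frac12$, Huang, Lê and Nualart [HLN] solved the equation on the line when the spectral density satisfies both $\int f(k)^2\langle k\rangle^{-2}dk<\infty$ and $f(k+l)\lesssim f(k)+f(l)$. For $\beta\ge\frac12>H$, Liu, Hu and Wang [LHW] showed that all Skorohod chaoses are finite exactly when $2\beta+H>\frac54$. Hairer [H] studies vanishing-coupling limits beyond such variance thresholds.

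### 1.2 Definitions

**Noises.** Write $\omega=(\tau,n)\in\mathbb R\times\mathbb Z$ and $|\omega|=|\tau|+n^2$. Let $d\omega$ be Lebesgue measure times counting measure.

A *noise* is a real, centred, stationary Gaussian distribution $\xi$ on $\mathbb R\times\mathbb T$ with covariance $\int e^{i\omega\cdot z}\mu(d\omega)$, where $\mu$ is tempered and even in each variable. In (1), $\mu(d\omega)=c_\beta|\tau|^{1-2\beta}|\phi_n|^2d\omega$. Put
$$\|\mu\|^2=\sum_{j,n\in\mathbb Z}\frac{\mu([j,j+1)\times\{n\})^2}{(1+|j|+n^2)^2}.$$
A noise is *regular* if $\int(1+|\omega|)^{1/2}d\mu<\infty$. It then has continuous sample paths.

A *multiplier* is a Borel function $\rho$, even in $n$, with $\rho(-\omega)=\overline{\rho(\omega)}$. The noise $\xi_\rho=\rho(D)\xi$ has spectral measure $|\rho|^2\mu$. A *regularisation* of $\xi$ is a sequence of regular noises $\xi_N=\xi_{\rho_N}$ with $|\rho_N|\le1$ and $\rho_N\to1$ pointwise. This includes the usual mollifications and Fourier truncations.

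For a continuous potential $\eta$, let $V_{t,r}[\eta]$ be the propagator of $\partial_t=\partial_x^2+\eta$. Let $\mathcal Z(\eta)>0$ be the spatial mean of $V_{1,0}[\eta]1$.

**The counterterm.** Let $B$ be a Brownian motion with generator $\partial_x^2$, with expectation $\mathsf E$. For a regular noise set
$$\Gamma=\frac12\int\Big|\int_0^1e^{i\tau s+inB_s}ds\Big|^2\mu(d\omega),\qquad C[\xi]=\sum_{j=1}^4\frac{\kappa_j(\Gamma)}{j!},$$
where $\kappa_j$ is the $j$-th cumulant. The constant $C[\xi]$ is deterministic.

**Drivers and solutions.** Let $S_t=e^{t\partial_x^2}$, $\gamma\in(\frac19,\frac18)$ and $2\le q<\infty$. A *$\gamma$-driver* on $L^q(\mathbb T)$ is a family of operators $X^k_{t,r}$, $0\le k\le8$, with $X^0_{t,r}=S_{t-r}$ and
$$X^k_{t,r}=\sum_{j=0}^kX^j_{t,s}X^{k-j}_{s,r}\quad(r\le s\le t),\qquad
\|X^k\|_{(k\gamma)}:=\sup_{0\le r<t\le T}\frac{\|X^k_{t,r}\|_{\mathcal L(L^q)}}{(t-r)^{k\gamma}}<\infty. \tag{2}$$
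A *solution* is a path $u\in C([0,T];L^2)$ such that $u_t-\sum_{k=0}^8X^k_{t,r}u_r=o(t-r)$ in $L^2$, uniformly in $r$. Telescoping gives
$$u_t=S_tu_0+\lim_{|\pi|\to0}\sum_{[a,b]\in\pi}S_{t-b}\sum_{k=1}^8X^k_{b,a}u_a,$$
where $\pi$ runs over partitions of $[0,t]$. This is the convolution rough equation of [GT, SLO], with eight levels.

### 1.3 Results

**Theorem 1.** *Let $\xi$ be any noise with $\|\mu\|<\infty$. There is a random family $X$, with $X^1_{t,r}=\int_r^tS_{t-s}\xi(s)S_{s-r}ds$, which is almost surely a $\gamma$-driver for all $\gamma,q,T$ as above. For all $0\le\alpha<\frac14$ and $T>0$ the following hold.*

*(a) Almost surely, for every $u_0\in H^\alpha$ there is a unique solution $u_t=U_{t,0}u_0$. The map $u_0\mapsto u$ is bounded from $H^\alpha$ to $C([0,T];H^\alpha)$. The flow $U$ is a continuous function of $X$, and $\inf U_{t,0}1>0$.*

*(b) For every regularisation,*
$$\sup_{0\le r\le t\le T}\big\|e^{-(t-r)C[\xi_N]}V_{t,r}[\xi_N]-U_{t,r}\big\|_{\mathcal L(H^\alpha)}\to0\quad\text{in probability.}$$

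For the noise in (1), define
$$\mathcal E_\beta(\phi)=\sum_n|\phi_n|^4e_\beta(n),\qquad
e_\beta(n)=\begin{cases}\langle n\rangle^{2-8\beta},&\frac14<\beta<\frac34,\\ \langle n\rangle^{-4}\log(2+|n|),&\beta=\frac34,\\ \langle n\rangle^{-4},&\frac34<\beta<1.\end{cases}$$

**Theorem 2.** *Let $\frac14<\beta<1$ and $\xi=\phi\,\partial_tW^\beta$.*

*(i) If $\mathcal E_\beta(\phi)<\infty$, then Theorem 1 applies. If moreover $\beta=\frac12$, the $X^k$ are the iterated Itô integrals, and $u$ is the limit of the Itô solutions with symbols $\phi_n\mathbf 1_{|n|\le N}$.*

*(ii) If $\phi\in\mathrm{HS}(L^2;H^{1-2\beta})$, then $\mathcal E_\beta(\phi)<\infty$ and $C[\xi_N]$ converges, so no renormalisation is needed. For every other $\phi$ with $\mathcal E_\beta(\phi)<\infty$, we have $C[\xi_N]\to+\infty$.*

*(iii) Suppose $\mathcal E_\beta(\phi)=\infty$. For every regularisation, the second iterated integral fails to be tight, even after deterministic recentring. Moreover, there is a regularisation such that, for any constants $a_N>0$, the only possible finite limit in probability of $a_N\mathcal Z(\xi_N)$ is $0$. Thus the conclusion of Theorem 1 fails for every choice of constant counterterms.*

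In the scales used in [SLO], the thresholds are as follows.

| Noise | [SLO] | Exact condition |
|---|---|---|
| $\phi=\langle\partial_x\rangle^{-\nu}$, $\beta=\frac12$ | $\nu>0$ | $\nu>-\frac14$ |
| same, $\beta>\frac12$ | $\nu>\frac32-2\beta$ | $\nu>\max(\frac34-2\beta,-\frac34)$ |
| all $\phi\in\mathrm{HS}(L^2;H^\sigma)$, $\beta=\frac12$ | $\sigma>-\frac12$ | $\sigma\ge-\frac12$ |
| same, $\frac12<\beta<\frac34$ | $\sigma>1-2\beta$ | $\sigma\ge\frac12-2\beta$ |
| same, $\beta=\frac34$ | $\sigma>-\frac12$ | $\sigma>-1$ |
| same, $\beta>\frac34$ | $\sigma>1-2\beta$ | $\sigma\ge-1$ |

The last four rows hold because $\mathcal E_\beta$ is finite for all multipliers in $\mathrm{HS}(L^2;H^\sigma)$ exactly when $e_\beta(n)\langle n\rangle^{-4\sigma}$ is bounded. The first row includes space-time white noise.

**What is new.** We claim no novelty for existence when the noise satisfies the hypotheses of [CH, HS]. The new result is the exact criterion: it has no loss in the exponent, it places no pointwise condition on the covariance or the spectrum, and it is necessary. For example, take $\beta=\frac12$ and either
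$$\phi_n=\langle n\rangle^{1/4}\log^{-a}(2+|n|),\qquad\text{or}\qquad \phi_{\pm2^j}=2^{j/2}j^{-a}\ \ (j\ge1),\quad\phi_n=0\text{ otherwise}.$$
In both cases (1) is pathwise well-posed if and only if $a>\frac14$. Neither example is covered by the pathwise results above, and the second also lies outside [HLN]. Unlike regularity structures, our method is specific to the linear equation.

**Method.** We write each level $X^k$ as a sum over scales of space-time averages of products of lower levels. These averages are controlled in a norm on Wiener chaos that is stable under products. Exploiting cancellation in a sewing argument is in the spirit of [L], and the gain from a square-summable covariance is in the spirit of [BM]. Means and fluctuations are treated separately, as in [LOTT, HS]. The ill-posedness proof uses an idea of [C].

## 2. The deterministic step

The next lemma is a multiplicative sewing lemma; compare [FPM, Da]. We include the proof because $S_t$ is not norm continuous at $0$.

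**Lemma 3.** *Let $X$ be a $\gamma$-driver on $L^q$ with norms at most $R$, and let $A_{t,r}=\sum_{k=0}^8X^k_{t,r}$. There is a unique family $U$ with $U_{t,r}=U_{t,s}U_{s,r}$ and $\|U_{t,r}-A_{t,r}\|\lesssim(t-r)^{9\gamma}$.*

*(a) Let $q=2$ and $0\le\alpha<2\gamma$. For $u_0\in H^\alpha$, the path $U_{t,0}u_0$ is the unique solution, and it lies in $C([0,T];H^\alpha)$. On bounded sets of drivers, $X\mapsto U$ is bounded and uniformly continuous for the norm $\sup_{r,t}\|U_{t,r}\|_{\mathcal L(H^\alpha)}$.*

*(b) If $q=5$ and $U$ preserves positivity, then $U_{t,0}1\ge c(R,T,\gamma)>0$.*

*Proof.* Put $\theta=9\gamma>1$. By (2),
$$\|A_{t,r}-A_{t,s}A_{s,r}\|\le K_0(t-r)^\theta,\qquad\|A_{t,r}\|\le1+K_0(t-r)^\gamma.$$
Choose $b>1$ with $2^{1-\theta}b^2<1$. Then choose $K$ with $2^{1-\theta}b^2K+(1+b)K_0\le K$, and $\delta>0$ with $1+K_0\delta^\gamma+K\delta^\theta\le b$.

Let $A^\pi$ be the ordered product of $A$ along a partition $\pi$ of $[r,t]$. We claim that
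$$\|A^\pi-A_{t,r}\|\le K(t-r)^\theta\qquad\text{if }t-r\le\delta.$$
We induct on the number of intervals. Let $[s,s']\in\pi$ contain the midpoint, and apply the hypothesis on $[r,s]$ and $[s',t]$. This gives
$$\|A^\pi-A_{t,s'}A_{s',s}A_{s,r}\|\le2b^2K\big(\tfrac{t-r}2\big)^\theta.$$
The triple product is within $(1+b)K_0(t-r)^\theta$ of $A_{t,r}$, which proves the claim.

Consequently the products $A^\pi$ of mesh at most $\delta/2$ are uniformly bounded on $[0,T]$. If $\pi'$ refines such a $\pi$, telescoping gives $\|A^{\pi'}-A^\pi\|\lesssim|\pi|^{\theta-1}$. Hence $U=\lim A^\pi$ exists and has the required properties. The convergence is uniform on bounded sets of drivers, so $X\mapsto U$ is uniformly continuous there, with values in $\mathcal L(L^q)$.

If $u_t-A_{t,r}u_r=o(t-r)$, then
$$u_t-U_{t,0}u_0=\sum_{[s,s']\in\pi}U_{t,s'}(u_{s'}-U_{s',s}u_s)\to0\qquad(|\pi|\to0).$$
This proves uniqueness of solutions, and in the same way uniqueness of $U$.

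Let $D_{t,r}=U_{t,r}-S_{t-r}$, so that $\|D_{t,r}\|\lesssim(t-r)^\gamma$. With $t_j=t-2^{-j}(t-r)$, telescoping gives
$$D_{t,r}=\sum_{j\ge0}S_{t-t_{j+1}}D_{t_{j+1},t_j}U_{t_j,r}.$$
By heat smoothing, for $q=2$ and $q=5$ respectively,
$$\|D_{t,r}\|_{L^2\to H^\alpha}\lesssim(t-r)^{\gamma-\alpha/2},\qquad\|D_{t,r}\|_{L^5\to L^\infty}\lesssim(t-r)^{\gamma-1/10}.$$
The first bound and the identity $D_{t,0}-D_{r,0}=D_{t,r}U_{r,0}+(S_{t-r}-1)D_{r,0}$ show that $t\mapsto D_{t,0}$ is continuous in $\mathcal L(L^2)$. Interpolating with the first bound at a larger $\alpha<2\gamma$ proves (a). The second bound gives $U_{t,r}1\ge\frac12$ on short intervals, and iteration proves (b). ∎

## 3. The stochastic estimate

In this section $\xi$ is a regular noise.

### 3.1 Renormalised iterated integrals

Write $V_{t,r}[\lambda\xi]=\sum_j\lambda^jZ^j_{t,r}$, where
$$Z^j_{t,r}=\int_{r<s_1<\dots<s_j<t}S_{t-s_j}\xi(s_j)S_{s_j-s_{j-1}}\cdots\xi(s_1)S_{s_1-r}\,ds$$
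is the $j$-th iterated integral. Write $C[\lambda\xi]=\sum_{k\le8}c_k\lambda^k$; the odd coefficients vanish. Define $X^k=X^k[\xi]$ by
$$e^{-(t-r)C[\lambda\xi]}V_{t,r}[\lambda\xi]=\sum_{k\ge0}\lambda^kX^k_{t,r}. \tag{3}$$
The flow property gives the identity in (2). Every term of degree $k\ge9$ carries at least two powers of $t-r$, so $\sum_{k\ge9}X^k_{t,r}=O((t-r)^2)$. Hence the flow of Lemma 3 is $e^{-(t-r)C[\xi]}V_{t,r}[\xi]$.

The Feynman–Kac formula gives $\mathbb E\,V_{1,0}[\lambda\xi]1=\mathsf Ee^{\lambda^2\Gamma}$. By the definition of $C$,
$$\mathbb E\,X^k_{1,0}1=0,\qquad1\le k\le8. \tag{4}$$

We regard $\xi$ as a field on $\mathbb R^2$, periodic in space. We identify operators with their kernels on $\mathbb R\times\mathbb R$, built from the heat kernel $p_t$ of the line. Minkowski's and Hölder's inequalities give $\|Z^j_{h,0}(x,y)\|_{L^2(\Omega)}\lesssim_\mu h^jp_h(x-y)$. Hence, for $2\le k\le8$ and $h\le1$,
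$$\|X^k_{h,0}(x,y)+c_khp_h(x-y)\|_{L^2(\Omega)}\lesssim_\mu h^2p_h(x-y). \tag{5}$$
We use (5) only qualitatively. For the rest of this section we assume $\|\mu\|\le1$, and **all implicit constants are independent of $\mu$**.

### 3.2 A norm on Wiener chaos

Let $I_m$ denote multiple Wiener integrals in spectral variables, so that $\xi(z)=I_1(e^{i\omega\cdot z})$. We use the isometry, the product formula and hypercontractivity [N, Chapter 1]. The space-time shift $\theta_z$ multiplies the kernel of $I_m$ by $e^{i(\omega_1+\dots+\omega_m)\cdot z}$.

For $L\in\{1,2,4,\dots\}$, an *$L$-box* is a set
$$[iL^2,(i+1)L^2)\times\big(\mathbb Z\cap[jL,(j+1)L)\big),\qquad i,j\in\mathbb Z.$$
It has measure $L^3$. Put $w_L(\omega)=L^2+|\omega|$. For $m\le8$, the function $w_L(\omega_1+\dots+\omega_m)$ is comparable to a constant on each product of $m$ $L$-boxes. Also
$$\int w_L^{-2}\,d\omega=\sum_n\frac2{L^2+n^2}\lesssim L^{-1}. \tag{6}$$

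For $f\in L^2(\mu^{\otimes m})$, let $f^L$ be the function equal, on each product of $L$-boxes, to the $\mu^{\otimes m}$-essential supremum of $|f|$ there. Define
$$[f]_L^2=\sup\Big\{\int (f^L)^2\prod_{i=1}^mw_L(\omega_i)a_i(\omega_i)\,d\omega_i\ :\ a_i\ge0,\ \|a_i\|_{L^2(d\omega)}\le1\Big\}.$$
For $F=\mathbb EF+\sum_{m=1}^8I_m(f_m)$ with symmetric kernels, put $[F]_L=|\mathbb EF|+\sum_m[f_m]_L$.

This is a shift-invariant norm with values in $[0,\infty]$, and it is nondecreasing in $L$. By Fatou's lemma along almost everywhere convergent subsequences, it is lower semicontinuous in $L^2(\Omega)$. It therefore satisfies Minkowski's integral inequality.

**Lemma 4.**

*(a) $\|F\|_{L^p(\Omega)}\lesssim_p[F]_L$ for $p<\infty$.*

*(b) $[FF']_L\lesssim[F]_L[F']_L$ if the degrees of $F$ and $F'$ sum to at most $8$.*

*(c) Let $\mathbb EF=0$ and $L\le\Lambda$. Let $\varphi\in L^1(\mathbb R^2)$, and suppose that $\hat\varphi(\omega)=\int\varphi(z) e^{i\omega\cdot z}dz$ satisfies $|\hat\varphi|\le1/w_L$ on $\mathbb R\times\mathbb Z$. Then*
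$$\Big[\int\varphi(z)\,\theta_zF\,dz\Big]_L\lesssim L^{-1/2}\Lambda^{-3/2}[F]_\Lambda.$$

*Proof.* Let $Q_\omega$ be the $1$-box containing $\omega$, and put $a(\omega)=\mu(Q_\omega)/w_L(\omega)$. Then $\|a\|_2\le2$. If $g\ge0$ is constant on $L$-boxes, then
$$\int g\,d\mu=\int g\,w_La\,d\omega. \tag{7}$$
Hence $\|f\|_{L^2(\mu^{\otimes m})}\lesssim[f]_L$, and hypercontractivity gives (a).

For (b), the product formula expresses $I_m(f)I_{m'}(g)$ through symmetrised contractions $f\otimes_jg$. Symmetrisation does not increase the norm. By Cauchy–Schwarz and the evenness of $\mu$,
$$(f\otimes_jg)^L(\omega,\omega')^2\le\int f^L(\omega,\cdot)^2d\mu^{\otimes j}\int g^L(\omega',\cdot)^2d\mu^{\otimes j}.$$
Applying (7) in each contracted variable gives $[f\otimes_jg]_L\lesssim[f]_L[g]_L$.

For (c), we may take $F=I_m(f)$. The average has kernel $g=f\,\hat\varphi(\omega_1+\dots+\omega_m)$, so
$$g^L\lesssim f^\Lambda/w_L(\omega_1+\dots+\omega_m).$$
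If $m=1$, then $[f]_\Lambda^2=\|(f^\Lambda)^2w_\Lambda\|_2\ge\Lambda^{7/2}\sup(f^\Lambda)^2$. By (6),
$$[g]_L^2\lesssim\sup(f^\Lambda)^2\,\|w_L^{-1}\|_2\lesssim\Lambda^{-7/2}L^{-1/2}[f]^2_\Lambda\le\Lambda^{-3}L^{-1}[f]_\Lambda^2.$$

Now let $m\ge2$. Given $a_i$, set $\tilde a_i=\Lambda^{-3/2}\|a_i\|_{L^2(Q)}$ on each $\Lambda$-box $Q$. Then $\|\tilde a_i\|_2=\|a_i\|_2$. For $\Lambda$-boxes $Q_1,\dots,Q_m$, apply Young's inequality with two factors in $L^2$ and the others in $L^1$:
$$\|(a_1\mathbf 1_{Q_1})*\dots*(a_m\mathbf 1_{Q_m})\|_\infty\le\Lambda^{3(m-2)/2}\prod_i\|a_i\|_{L^2(Q_i)}=\Lambda^{-3}\prod_i\int_{Q_i}\tilde a_i.$$
Together with (6), this gives
$$\int_{\prod Q_i}\frac{\prod_ia_i(\omega_i)}{w_L(\omega_1+\dots+\omega_m)^2}\,d\omega\lesssim L^{-1}\Lambda^{-3}\int_{\prod Q_i}\prod_i\tilde a_i(\omega_i)\,d\omega.$$
On $\prod Q_i$ the function $f^\Lambda$ is constant, and $w_L(\omega_i)\le w_\Lambda(\omega_i)$, which is comparable to a constant. Summing over boxes proves (c). ∎

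For $0<h\le1$, let $L(h)$ be the dyadic number with $\frac14<hL(h)^2\le1$. For a random kernel $K$ put
$$G_h(x)=h^{-1/2}(1+x^2/h)^{-2},\qquad\|K\|_h=\sup_{x,y}\frac{[K(x,y)]_{L(h)}}{G_h(x-y)}.$$
We have $G_a*G_b\lesssim G_{a+b}$. To see this, let $a\le b$. If $|x|\le\sqrt b$, use $G_b\le b^{-1/2}$. Otherwise use $G_a*G_b(x)\lesssim G_a(x/2)+G_b(x/2)\lesssim G_b(x)$.

Lemma 4(b) and monotonicity in $L$ now give, for $a+b\le1$,
$$\|KK'\|_{a+b}\lesssim\|K\|_a\|K'\|_b,\qquad\|S_a\|_a\lesssim1. \tag{8}$$

### 3.3 The kernel bound

**Proposition 5.** *For $\gamma\in(\frac19,\frac18)$, $1\le k\le8$ and $0<t-r\le1$,*
$$\|X^k_{t,r}\|_{t-r}\lesssim_\gamma(t-r)^{k\gamma}.$$

*Proof.* By stationarity take $r=0$. Put $L=L(t)$. We induct on $k$.

**Step 1: the first level.** Let $\varphi_{a,x,y}(s,z)=\mathbf 1_{0<s<a}\,p_{a-s}(x-z)p_s(z-y)$. We claim that
$$|\hat\varphi_{a,x,y}(\omega)|\lesssim\frac{G_a(x-y)}{a^{-1}+|\omega|}. \tag{9}$$
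With $v=x-y$, Gaussian integration gives
$$\hat\varphi_{a,x,y}(\omega)=p_a(v)e^{iny}\,\mathcal I,\qquad\mathcal I=\int_0^ae^{i(\tau+nv/a)s}e^{-n^2s(a-s)/a}ds.$$
Taking absolute values gives $(a^{-1}+n^2)|\mathcal I|\lesssim1$. The real exponential is at most $1$ and has total variation at most $2$, so integration by parts gives $|\tau+nv/a|\,|\mathcal I|\le4$. Since $|nv/a|\le n^2+v^2/a^2$, we obtain $(a^{-1}+|\omega|)|\mathcal I|\lesssim1+v^2/a$. This proves (9).

Now $X^1_{t,0}(x,y)=I_1(\hat\varphi_{t,x,y})$. By (9) and (6), $\|X^1_{t,0}\|_t^2\lesssim\|w_L^{-1}\|_2\lesssim t^{1/4}$. This settles $k=1$.

**Step 2: decomposition over scales.** Let $k\ge2$. For $a\le b\le c$ put
$$Y_{c,b,a}=X^k_{c,a}-X^k_{c,b}S_{b-a}-S_{c-b}X^k_{b,a}=\sum_{j=1}^{k-1}X^j_{c,b}X^{k-j}_{b,a}.$$
By the induction hypothesis and (8),
$$\|Y_{c,b,a}\|_{c-a}\lesssim(c-a)^{k\gamma}. \tag{10}$$
For $s\in\mathbb R$ write $\bar s=\min(t,\max(0,s))$, and define
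$$M_h=\frac1h\int_{-h}^tS_{t-\overline{s+h}}\,X^k_{\overline{s+h},\,\bar s}\,S_{\bar s}\,ds.$$
Splitting each interval in two and shifting $s$ gives
$$X^k_{t,0}-M_t=\frac1t\int_0^tY_{t,s,0}\,ds,\qquad
M_h-M_{h/2}=\frac1h\int_{-h}^tS_{t-\overline{s+h}}\,Y_{\overline{s+h},\,\overline{s+h/2},\,\bar s}\,S_{\bar s}\,ds. \tag{11}$$
By (5), $M_h(x,y)\to-c_kt\,p_t(x-y)$ in $L^2(\Omega)$ as $h\to0$. We sum (11) over $h=t,t/2,t/4,\dots$.

By (8) and (10), the first expression in (11) has $\|\cdot\|_t$-norm $O(t^{k\gamma})$. In the second, the range $s\notin[0,t-h]$ has length $2h$ and contributes $O(h^{k\gamma})$. These contributions sum to $O(t^{k\gamma})$.

It remains to treat, for $h\le t/2$,
$$R_h=\frac1h\int_0^{t-h}S_{t-h-s}Y_{s+h,s+h/2,s}S_s\,ds.$$
Put $F_v=Y_{h,h/2,0}(v,0)$. By stationarity,
$$R_h(x,y)=\frac1h\int_{\mathbb R}dv\int_{\mathbb R^2}\varphi_{t-h,\,x-v,\,y}(z)\,\theta_zF_v\,dz. \tag{12}$$

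**Step 3: fluctuations.** Apply Lemma 4(c) to (12) with $\Lambda=L(h)$, using (9) and (10). This gives
$$\|R_h-\mathbb ER_h\|_t\lesssim h^{-1}t^{1/4}h^{3/4}h^{k\gamma}=(t/h)^{1/4}h^{k\gamma}.$$
If $k\ge3$, then $k\gamma>\frac14$, and the sum over $h$ is $O(t^{k\gamma})$.

For $k=2$ we sum before taking norms. Here $F_v-\mathbb EF_v$ lies in the second chaos. By (9), its kernel is bounded by a constant times
$$G_h(v)(h^{-1}+|\omega_1|)^{-1}(h^{-1}+|\omega_2|)^{-1}.$$
Moreover $\sum_hh^{-1}(h^{-1}+|\omega|)^{-2}\lesssim w_L(\omega)^{-1}$. By (12), (9) and Cauchy–Schwarz in $h$, every partial sum of $\sum_h(R_h-\mathbb ER_h)(x,y)$ has a kernel bounded by a constant times
$$\frac{G_t(x-y)}{w_L(\omega_1+\omega_2)\sqrt{w_L(\omega_1)w_L(\omega_2)}}.$$
By Young's inequality and (6),
$$\iint w_L(\omega_1+\omega_2)^{-2}a_1(\omega_1)a_2(\omega_2)\,d\omega_1d\omega_2\lesssim L^{-1}\|a_1\|_2\|a_2\|_2.$$
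So these partial sums have $\|\cdot\|_t$-norm $O(t^{1/4})$, and $t^{1/4}\le t^{2\gamma}$.

**Step 4: means.** Let $m_h(v)=\mathbb EF_v$. This function is even, because the law of $\xi$ is invariant under spatial reflection. Also $|m_h|\lesssim h^{k\gamma}G_h$. Put $g=m_h-(\int m_h)p_h$. By (12),
$$\mathbb ER_h(x,y)=\frac{t-h}h\Big(\Big(\int m_h\Big)p_t+p_{t-h}*g\Big)(x-y).$$
The function $g$ is even, has integral zero, and satisfies $|g|\lesssim h^{k\gamma}G_h$. Hence
$$p_{t-h}*g(x)=\frac12\int\big(p_{t-h}(x+v)+p_{t-h}(x-v)-2p_{t-h}(x)\big)g(v)\,dv.$$
For $|v|\le\sqrt t$ the bracket is $O(v^2t^{-1}G_t(x))$, and $\int v^2G_h\lesssim h$. For $|v|>\sqrt t$ we have $G_h(v)\lesssim(h/t)^{3/2}G_t(v)$. Therefore $|p_{t-h}*g|\lesssim(h/t)h^{k\gamma}G_t$. So $\mathbb ER_h$ is a scalar multiple of $S_t$ plus a kernel of norm $O(h^{k\gamma})$.

By Steps 2–4, $X^k_{t,0}$ is a pointwise $L^2(\Omega)$ limit of kernels $b_jS_t+E_j$, with $b_j$ deterministic and $\|E_j\|_t\lesssim t^{k\gamma}$. The $b_j$ are then bounded. Passing to a subsequence and using lower semicontinuity, we get
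$$X^k_{t,0}=b(t)S_t+E,\qquad\|E\|_t\lesssim t^{k\gamma}. \tag{13}$$

**Step 5: the scalar.** Let $f(t)=\mathbb EX^k_{t,0}1$, which is constant in space. By (13), $|b(t)-f(t)|\lesssim t^{k\gamma}$. By (4), $f(1)=0$. By (10),
$$|f(a+a')-f(a)-f(a')|\le K(a+a')^{k\gamma}\qquad(a+a'\le1),$$
with $K$ independent of $\mu$.

Let $f_*=\sup_{[0,1]}|f|$, which is finite by (5). For $t\le\frac12$,
$$|f(t)|\le\tfrac12|f(2t)|+Kt^{k\gamma}. \tag{14}$$
For $t>\frac12$ we have $|f(t)|\le|f(1-t)|+K$. Hence $f_*\le\frac12f_*+2K$, so $f_*\le4K$. Now iterate (14) until $2^jt>\frac12$. Since $k\gamma<1$,
$$|f(t)|\le2tf_*+Kt^{k\gamma}\sum_{j\ge0}2^{j(k\gamma-1)}\lesssim t^{k\gamma}.$$
Together with (13), this closes the induction. ∎

## 4. Proof of Theorem 1

For an arbitrary noise put $|\rho|_\mu=\big\||\rho|^2\mu\big\|^{1/2}$. This is a seminorm on multipliers: it is a weighted $\ell^4$ norm of the $L^2(\mu)$ norms of $\rho$ on $1$-boxes.

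**Proposition 6.** *Let $2\le q<\infty$, $p<\infty$, $\gamma\in(\frac19,\frac18)$ and $1\le k\le8$. If $\xi_\rho$ and $\xi_{\rho'}$ are regular, then*
$$\Big\|\,\|X^k[\xi_\rho]-X^k[\xi_{\rho'}]\|_{(k\gamma)}\Big\|_{L^p(\Omega)}\lesssim(|\rho|_\mu+|\rho'|_\mu)^{k-1}|\rho-\rho'|_\mu. \tag{15}$$
*The constant depends only on $p,q,\gamma,T$. We do not assume $\|\mu\|<\infty$.*

*Proof.* First let $\rho'=0$ and $|\rho|_\mu\le1$. Fix $\gamma<\gamma'<\frac18$ and a large $p>q$. Let $K=X^k_{t,r}[\xi_\rho]$ with $h=t-r\le1$. With $q'$ the conjugate exponent of $q$, define the periodic function
$$P(x)=\Big(\int\Big|\frac{K(x,y)}{G_h(x-y)}\Big|^{q'}G_h(x-y)\,dy\Big)^{1/q'}.$$
By Proposition 5, Lemma 4(a) and Minkowski's inequality, $\|P(x)\|_{L^p(\Omega)}\lesssim h^{k\gamma'}$.

Hölder's inequality gives $|Kf|\le P\,(G_h*|f|^q)^{1/q}$. Let $1/a=1-q/p$. The periodisation of $G_h$ has $L^a(\mathbb T)$ norm $O(h^{-q/(2p)})$, so
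$$\|Kf\|_{L^q}\le\|P\|_{L^p(\mathbb T)}\big\|G_h*|f|^q\big\|_{L^a(\mathbb T)}^{1/q}\lesssim h^{-1/(2p)}\|P\|_{L^p(\mathbb T)}\|f\|_{L^q}.$$
Thus $\mathbb E\|K\|_{\mathcal L(L^q)}^p\lesssim h^{pk\gamma'-1/2}$. Summing over dyadic intervals $I\subset[0,T]$ of length at most $1$, we see that
$$\Theta=\sup_{I,\ 1\le k\le8}\big(|I|^{-k\gamma}\|X^k_I\|\big)^{1/k}$$
has moments of every order, bounded uniformly in the noise.

An interval $[r,t]$ with dyadic endpoints can be partitioned into such intervals $I_i$ with $\sum_i|I_i|^\gamma\lesssim_T(t-r)^\gamma$. By (2) and $\|S_t\|\le1$,
$$\|X^k_{t,r}\|\le\sum_{\sum k_i=k}\prod_i(\Theta|I_i|^\gamma)^{k_i}\le\Big(\Theta\sum_i|I_i|^\gamma\Big)^k\lesssim\Theta^k(t-r)^{k\gamma}.$$
For a continuous potential the operators are strongly continuous in $(r,t)$. So the bound extends to all endpoints.

Finally, $\xi_\rho$ is linear in $\rho$, and $\Gamma$ is quadratic in $\rho$. By (3), $\rho\mapsto X^k[\xi_\rho]$ is a homogeneous polynomial of degree $k$ on the real vector space of multipliers for which $\xi_\rho$ is regular. We have just bounded it on the unit ball of $|\cdot|_\mu$. By polarisation, its symmetric $k$-linear form is bounded too. This gives (15). ∎

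Now suppose $\|\mu\|<\infty$. For any regularisation, dominated convergence gives $|\rho_N-1|_\mu\to0$. By (15), $X[\xi_N]$ converges in every $L^p(\Omega)$, in each of the driver norms, to a limit $X$ that does not depend on the regularisation. The identity in (2) passes to the limit.

Apply Lemma 3(a) with $2\gamma>\alpha$. This gives well-posedness and the convergence in Theorem 1(b). The limit flow preserves positivity because the approximating flows do. Lemma 3(b) then gives $\inf U_{t,0}1>0$. ∎

## 5. Proof of Theorem 2

### 5.1 Part (i)

We have $\mu([j,j+1)\times\{n\})\asymp|\phi_n|^2\langle j\rangle^{1-2\beta}$. For $\beta>\frac14$,
$$\sum_j\frac{\langle j\rangle^{2-4\beta}}{(1+|j|+n^2)^2}\asymp\langle n\rangle^{-4}\sum_{0\le j\le n^2}\langle j\rangle^{2-4\beta}\asymp e_\beta(n). \tag{16}$$
Hence $\|\mu\|^2\asymp\mathcal E_\beta(\phi)$.

Let $\beta=\frac12$, and suppose first that $\phi$ has finitely many modes. Put $Q=\sum|\phi_n|^2$ and mollify in time. For each continuous path $b$, the integral $\int_0^t\xi_N(s,b_s)ds$ has variance at most $tQ$. It converges in $L^2(\Omega)$ to a Wiener integral of variance exactly $tQ$. So $\Gamma\to Q/2$ boundedly, and $C[\lambda\xi_N]\to\lambda^2Q/2$.

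The Feynman–Kac weight in (3), and each of its Taylor coefficients, therefore converges to that of the Wick exponential. This is the classical representation of the Itô solution, whose Taylor coefficients are the iterated Itô integrals. For general $\phi$, (15) extends by continuity to bounded multipliers. Taking $\rho=\mathbf 1_{|n|\le N}$ and $\rho'=1$ proves the claim.

### 5.2 Part (ii)

If $\sum|\phi_n|^2\langle n\rangle^{2-4\beta}<\infty$, then $\mathcal E_\beta(\phi)<\infty$, because $e_\beta(n)\lesssim\langle n\rangle^{4-8\beta}$. Itô's formula for $e^{i\tau s+inB_s}$ and the Burkholder inequality give
$$\Big\|\int_0^1e^{i\tau s+inB_s}ds\Big\|_{L^8}^2\lesssim\frac{\langle n\rangle^2}{(1+|\omega|)^2}.$$
The $\mu$-integral of the right side is comparable to $\sum|\phi_n|^2\langle n\rangle^{2-4\beta}$. So the variables $\Gamma$ associated with $\xi_N$ converge in $L^4$, and $C[\xi_N]$ converges.

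For the converse, note that $c_2=\mathsf E\Gamma=\int J\,d\mu$ for a regular noise, where $J=\frac12\mathsf E|\int_0^1e^{i\tau s+inB_s}ds|^2\ge0$. With $z=n^2+i\tau$,
$$J(\omega)=\operatorname{Re}\Big(\frac1z-\frac{1-e^{-z}}{z^2}\Big)\ge\frac1{4n^2}\qquad\text{if }|n|\ge3,\ |\tau|\le n^2. \tag{17}$$

Suppose that $\mathcal E_\beta(\phi)<\infty$ and that $C[\xi_N]$ is bounded above along a subsequence. By Theorem 1, $\log\mathcal Z(\lambda\xi_N)-C[\lambda\xi_N]$ is tight for every $\lambda$. For $0\le\lambda\le1$, the Feynman–Kac formula and Jensen's inequality give
$$\frac\lambda{2\pi}\int_0^1\!\!\int_{\mathbb T}\xi_N\le\log\mathcal Z(\lambda\xi_N)\le\lambda\log\mathcal Z(\xi_N).$$
The left side is $\lambda$ times the spatial mean of $X^1_{1,0}[\xi_N]1$, so it is tight. Hence $C[\lambda\xi_N]$ is bounded along the subsequence for each $\lambda\in[0,1]$.

These are polynomials in $\lambda$ of degree at most $8$, so their coefficients are bounded. In particular $\int J|\rho_N|^2d\mu$ is bounded. Fatou's lemma and (17) give $\sum|\phi_n|^2\langle n\rangle^{2-4\beta}<\infty$.

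### 5.3 Part (iii): the second iterated integral

From now on $\mathcal E_\beta(\phi)=\infty$. Let $F_N$ be the spatial mean of $Z^2_{1,0}[\xi_N]1$. Its second chaos kernel is $\rho_N(\omega_1)\rho_N(\omega_2)\mathbf 1_{n_1+n_2=0}\,f$, where, with $n=n_1\ne0$,
$$f=\frac12\int_0^1\!\!\int_0^1e^{i\tau_1s_1+i\tau_2s_2-n^2|s_1-s_2|}ds_2ds_1=\frac{n^2}{n^4+\tau_2^2}\int_0^1e^{i(\tau_1+\tau_2)s}ds+O(n^{-4}).$$
The second equality comes from extending the $s_2$-integral to $\mathbb R$.

For large $n$ we get $|f|\gtrsim n^{-2}$ whenever $\tau_1,-\tau_2\in[j,j+1)$ and $0\le j<n^2$. By Fatou's lemma and (16), $\operatorname{Var}F_N\to\infty$. Hypercontractivity and the Paley–Zygmund inequality then show that $F_N-b_N$ is not tight, for any constants $b_N$.

### 5.4 Part (iii): the solutions

We construct two high-frequency perturbations that are close as rough paths and have bounded relative entropy, but whose counterterms differ by a fixed amount.

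**Step 1: a scalar process.** For $\kappa\in[\frac12,1]$, let $(O_1,O_2)$ be the stationary solution of
$$dO_1=-\kappa O_1dt+dW,\qquad dO_2=(O_1-O_2)dt,$$
where $W$ is a standard Brownian motion. The process $O^\kappa=O_1-O_2$ has spectral density
$$g_\kappa(\tau)=\frac{\tau^2}{2\pi(1+\tau^2)(\kappa^2+\tau^2)}\lesssim\min(\tau^2,\tau^{-2}).$$
For $0\le\varepsilon\le\frac12$ we have $g_1\le g_{1-\varepsilon}\le(1-\varepsilon)^{-2}g_1$. On $[\frac12,1]$ we also have $g_{1-\varepsilon}-g_1\gtrsim\varepsilon$.

For $M\ge1$, the relative entropy of the laws on $[0,M]$ satisfies
$$\operatorname{Ent}(O^{1-\varepsilon}\,|\,O^1)\lesssim M\varepsilon^2. \tag{18}$$
Indeed, $(O_1(0),O_2(0))$ is a nondegenerate Gaussian vector whose covariance is smooth in $\kappa$, so it contributes $O(\varepsilon^2)$. By Girsanov's theorem, the subsequent path of $O_1$ contributes $M\varepsilon^2/(4(1-\varepsilon))$. These data determine $O^\kappa$ by a map that does not depend on $\kappa$.

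**Step 2: the perturbations.** Fix $N\ge3$ and $0<\delta\le\frac12$. Constants in this step are independent of $N$ and $\delta$. For $n>N$ and dyadic $1\le M\le n^2$, put
$$y_{n,M}=c_0|\phi_n|^2n^{-2}M^{3/2-2\beta},$$
where $c_0>0$ is small. Since $\mathcal E_\beta(\phi)=\infty$, we have $\sum y_{n,M}^2=\infty$, and hence $\sum\min(y_{n,M},\delta)^2=\infty$. Choose a finitely supported family with
$$0\le x_{n,M}\le\min(y_{n,M},\delta),\qquad\sum x_{n,M}^2=1.$$
Put $\varepsilon_{n,M}=x_{n,M}M^{-1/2}$. Define spectral densities, supported in $|n|>N$, by
$$D(\tau,\pm n)=n^2\sum_M\varepsilon_{n,M}\,g_1(\tau/M),\qquad D'(\tau,\pm n)=n^2\sum_M\varepsilon_{n,M}\,g_{1-\varepsilon_{n,M}}(\tau/M).$$
Let $\psi,\psi'\ge0$ be multipliers with $\psi^2\mu=D\,d\omega$ and $\psi'^2\mu=D'd\omega$, taken to be zero where $D=0$. The noises $\xi_\psi$ and $\xi_{\psi'}$ are regular, and they have four properties.

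1. *Admissibility.* Since $\sum_MM^{1-2\beta}g_1(\tau/M)\lesssim|\tau|^{1-2\beta}$, a small enough $c_0$ gives $\psi\le1$.

2. *Closeness.* Since $\sum_Mg_1(\tau/M)\lesssim1$, Cauchy–Schwarz gives
$$|\psi|_\mu^4\le\sum_{|n|>N}n^{-4}\int D^2d\tau\lesssim\sum M\varepsilon_{n,M}^2=1.$$
Also $0\le\psi'-\psi\le2\delta\psi$, so $|\psi'-\psi|_\mu\lesssim\delta$.

3. *Bounded entropy.* In law, each of the two noises is a linear combination of independent fields $O^\kappa(Mt)\cos nx$ and $O^\kappa(Mt)\sin nx$. The coefficients are the same for both, with $\kappa=1$ for $\xi_\psi$ and $\kappa=1-\varepsilon_{n,M}$ for $\xi_{\psi'}$. By (18), on the time interval $[0,1]$,
$$\operatorname{Ent}(\xi_{\psi'}\,|\,\xi_\psi)\lesssim\sum M\varepsilon_{n,M}^2=1.$$

4. *Different counterterms.* Applying (17) on $M/2\le\tau\le M$ gives
$$\int J\,(D'-D)\,d\omega\gtrsim\sum M\varepsilon_{n,M}^2=1.$$

The integral in property 4 is the $\lambda^2$ coefficient of $C[\lambda\xi_{\psi'}]-C[\lambda\xi_\psi]$, a polynomial of degree at most $8$. By equivalence of norms on such polynomials, there is $\lambda\in(0,1]$ such that $\eta=\lambda\xi_\psi$ and $\eta'=\lambda\xi_{\psi'}$ satisfy
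$$|C[\eta']-C[\eta]|\ge2c, \tag{19}$$
where $c>0$ is an absolute constant.

**Step 3: adding the low frequencies.** Let $\zeta_N$ be the truncation of $\xi$ to $|\tau|\le N$, $|n|\le N$. It is independent of $(\eta,\eta')$. Keep $N$ fixed and let $\delta\to0$.

Let $U,U'$ be the renormalised flows of $\eta,\eta'$. By property 2, Proposition 6 and Lemma 3, their $\mathcal L(L^2)$ norms are tight and their difference tends to $0$ in probability, uniformly on $[0,1]$. Also $1/\inf U_{1,0}1$ is tight.

The operator $\tilde U_t=e^{-tC[\eta]}V_{t,0}[\zeta_N+\eta]$ satisfies
$$\tilde U_t=U_{t,0}+\int_0^tU_{t,s}\zeta_N(s)\tilde U_s\,ds,\qquad\tilde U_11\ge e^{-\|\zeta_N\|_{L^\infty([0,1]\times\mathbb T)}}U_{1,0}1.$$
The same holds with primes. By Gronwall's lemma, the ratio of the spatial means of $\tilde U_1'1$ and $\tilde U_11$ tends to $1$ in probability. In view of (19), we may choose $\delta=\delta_N$ so that the resulting $\eta_N,\eta_N'$ satisfy
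$$\mathbb P\Big(\Big|\log\frac{\mathcal Z(\zeta_N+\eta'_N)}{\mathcal Z(\zeta_N+\eta_N)}\Big|\ge c\Big)\ge1-\frac1N. \tag{20}$$

**Step 4: conclusion.** By property 1, the sequence
$$\zeta_3,\quad\zeta_3+\eta_3,\quad\zeta_4,\quad\zeta_4+\eta_4,\quad\dots$$
is a regularisation. Suppose that, for some positive constants $a_N,\tilde a_N$ and some finite random variable $Z$,
$$a_N\mathcal Z(\zeta_N)\to Z,\qquad\tilde a_N\mathcal Z(\zeta_N+\eta_N)\to Z\qquad\text{in probability.}$$
Then $\tilde a_N\mathcal Z(\zeta_N+\eta_N)-a_N\mathcal Z(\zeta_N)\to0$ in probability.

Let $P_N$ and $P_N'$ be the laws of $(\zeta_N,\eta_N)$ and $(\zeta_N,\eta_N')$ on $[0,1]\times\mathbb T$. By property 3 and independence, $\operatorname{Ent}(P_N'|P_N)\le K$ for a constant $K$. The entropy inequality
$$P_N'(A)\le\frac{K+\log2}{\log(1/P_N(A))}$$
shows that convergence to $0$ in probability transfers from $P_N$ to $P_N'$. Hence $\tilde a_N\mathcal Z(\zeta_N+\eta_N')-a_N\mathcal Z(\zeta_N)\to0$, and so $\tilde a_N\mathcal Z(\zeta_N+\eta_N')\to Z$ in probability.

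On the event $\{Z\ne0\}$, the ratio in (20) therefore tends to $1$ in probability. By (20), $Z=0$ almost surely. ∎
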